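\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\orb}{\mathfrak{o}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tW}{\mathsf{W}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\din}{\delta^{\circ}}
\newcommand{\chk}{\mathit{check}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\id}{\mathit{id}}
\newcommand{\compl}{\textsc{Compl}}
\newcommand{\tight}{\textsc{Tight}}
\newcommand{\waiting}{\textsc{Waiting}}

\title{The Top Floor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Tight Bounds for Complementing Elevator Automata}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Elevator automata are B\"uchi automata (BAs) whose strongly connected components
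are deterministic or inherently weak. They were introduced with a complementation
procedure of size $\bigO(16^n)$, which was later improved to $\bigO(4^n)$. We
determine the cost of their complementation up to lower-order terms.
First, we show that a smallest complement BA has $4^{n-1}\pm\bigO(3^n)$ states in
the worst case. The lower bound holds already for semi-deterministic BAs, and
$\Omega(4^n)$ states are needed even over a two-letter alphabet. We also give the
worst case, up to an absolute constant factor, in terms of the types and sizes of
the components.
Second, we show that if the complement may use any acceptance condition on
transitions, the worst case is $(1+o(1))\sqrt{3/(\pi n)}\cdot 4^{n-1}$ states, and
that Rabin acceptance attains it.
\end{abstract}

\section{Introduction}

Complementation of \emph{B\"uchi automata} (BAs) goes back to B\"uchi's decision
procedure for S1S~\cite{Buchi62}. Today it is a basic step in language inclusion
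checking and in termination analysis of programs~\cite{HHP14,Chen18}. For
unrestricted BAs with $n$ states, its cost is known up to a polynomial factor and
is roughly $(0.76n)^n$~\cite{Yan08,Schewe09}. Automata from applications usually
have a much simpler structure than the worst case, so it is natural to ask for
equally precise bounds for the classes that occur in practice.

In this paper, we consider \emph{elevator automata}, introduced by Havlena,
Leng\'al, and \v{S}mahl\'ikov\'a~\cite{HLS22}. These are BAs in which every
strongly connected component is deterministic or inherently weak. The class
contains all semi-deterministic BAs (SDBAs) and, according to~\cite{Kofola26},
most BAs met in practice. The bound $\bigO(16^n)$ on their complements
from~\cite{HLS22} was reduced to $\bigO(4^n)$ by Havlena, Leng\'al, Li,
\v{S}mahl\'ikov\'a, and Turrini~\cite{HLLST23}. This equals the bound of the NCSB
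construction for SDBAs~\cite{NCSB16}, and $4^n$ is still the best bound listed in
the recent work~\cite{ELEA26}. To our knowledge, no matching lower bound was known
for either class. The closest one is the $\Omega(3^n)$ bound for the breakpoint
construction~\cite{BKR10}. We close this gap.

Firstly, we consider complements with B\"uchi acceptance. We construct a
complement with at most $4^{n-1}+3^n$ states (Theorem~\ref{thm:upper}) and give an
SDBA that requires at least $4^{n-1}-2\cdot3^{n-1}$ states
(Theorem~\ref{thm:lower}). Hence, the leading term of the known upper bound can be
divided by four, and by no more. The lower bound also applies to generalized
B\"uchi complements with any number of colours, and $\Omega(4^n)$ holds for
state-based SDBAs over two letters (Theorem~\ref{thm:binary}). In particular, the
NCSB construction is optimal up to a constant factor. Our construction is
exponentially smaller than $4^n$ unless one deterministic component contains
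almost all states. It is optimal up to a constant factor for every choice of types
and sizes of components that includes an accepting and a non-accepting one
(Theorem~\ref{thm:shape}).

Secondly, we consider complements with general (Emerson-Lei) acceptance, which is
the kind of output of the framework in~\cite{HLLST23}. Here the bound $4^n$ can be
improved by an unbounded factor. We construct Rabin complements with
$(1+o(1))\sqrt{3/(\pi n)}\cdot4^{n-1}$ states and show that no acceptance
condition does asymptotically better (Theorem~\ref{thm:general}).

The main new tool is in the lower bounds. We extract a ranking from an
\emph{arbitrary} complement automaton and show that it has to contain the
information that the breakpoint construction stores. We do not determine the
lower-order terms, nor the leading constants for a fixed alphabet or for purely
state-based inputs.

\section{Preliminaries}

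\paragraph{Words, automata.}
An infinite word over a finite alphabet $\Sigma$ is a sequence
$\alpha=\alpha_0\alpha_1\ldots\in\Sigma^\omega$. An \emph{automaton} is a tuple
$\M=(Q,\delta,I,\F)$ with a finite set of states $Q$, transitions
$\delta\subseteq Q\times\Sigma\times Q$, initial states $I\subseteq Q$, and an
acceptance condition $\F\subseteq2^\delta$. We write $|\M|$ for $|Q|$ and
$\delta(P,a)$ for the set of $a$-successors of the states in $P$. A \emph{run} is
an infinite path from $I$. It is \emph{accepting} if the set of transitions that
it takes infinitely often belongs to $\F$. The language $\lang(\M)$ consists of
the words with an accepting run, and a \emph{complement} of $\M$ is any automaton
with the language $\Sigma^\omega\setminus\lang(\M)$. This definition covers the
usual state- and transition-based conditions, including Emerson-Lei and Muller
ones. We call $\M$ \emph{monotone} if $\F$ is closed under supersets.

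\paragraph{B\"uchi and Rabin automata.}
As in~\cite{HLS22}, a BA may have both accepting states and accepting transitions.
We regard every transition leaving an accepting state as accepting, so a run is
accepting iff it takes accepting transitions infinitely often. A BA is
\emph{state-based} if it is given by accepting states only. BAs and generalized
BAs are monotone. A \emph{Rabin automaton} has a list of pairs of sets of
transitions. A run is accepting if, for some pair, it takes transitions from the
first set finitely often and from the second set infinitely often.

\paragraph{Elevator automata.}
A transition of a BA is \emph{internal} if both its ends lie in the same maximal
strongly connected component (MSCC). We use $\din$ for the set of internal
transitions. An MSCC has the type
\begin{description}
\item[$\tN$] (\emph{non-accepting}) if none of its internal transitions is
  accepting;
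\item[$\tW$] (\emph{inherently weak accepting}) if it is not of type $\tN$ and
  each of its cycles contains an accepting transition;
\item[$\tD$] (\emph{deterministic}) if it is of neither type above and
  $|\din(\{q\},a)|\le1$ for each of its states $q$ and each $a\in\Sigma$.
\end{description}
A BA is an \emph{elevator automaton} if each of its MSCCs has one of these types.
We use $Q_\tN$ and $Q_\tD$ for the unions of the MSCCs of the respective types.
The \emph{shape} of an elevator automaton consists of $|Q_\tN|$ and the types and
sizes of the remaining MSCCs. A BA is an SDBA if all states reachable from an
accepting state or from the target of an accepting transition have at most one
successor over each symbol. Every SDBA is an elevator automaton.

\section{Complementing Elevator Automata}\label{sec:upper}

In this section, we fix an elevator automaton $\A$ with states $Q$, transitions
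$\delta$, and initial states $I$, and we let $n=|Q|\ge1$. We list its MSCCs as
$C_1,\ldots,C_r$ so that no transition leads to an MSCC with a smaller index. The
proofs for this and the following sections are in the Appendix.

\subsection{The Construction}

We combine the safe set of~\cite{NCSB16}, the breakpoint of~\cite{MH84}, the
round-robin treatment of components from~\cite{HLLST23}, and the waiting part of
rank-based constructions~\cite{FKV06,Schewe09}. A macrostate stores the set $P$ of
reachable states, a set $S$ of \emph{safe} states whose internal runs will not
take an accepting transition any more, and a \emph{breakpoint} $B$ of runs that
still have to leave their MSCC, end, or merge with a safe run. The improved
leading constant comes from one more observation. The first MSCC that meets $P$
eventually receives no new runs, so we can wait until there is nothing to check in
it.

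Formally, let $\chk(P,S)=P\setminus(S\cup Q_\tN)$. A \emph{macrostate} is a triple
$(P,S,B)$ of subsets of $Q$ such that
\begin{description}
\item[M1:] $S\subseteq P\cap Q_\tD$,
\item[M2:] $B\subseteq\chk(P,S)\cap C_i$ for some $i$, and
\item[M3:] if $P\ne\emptyset$, then the first MSCC that meets $P$ is disjoint from
  $\chk(P,S)$.
\end{description}
The \emph{index} of $B$ is the $i$ from \textbf{M2} if $B\neq\emptyset$, and it is
$0$ otherwise. The graph \tight{} has an $a$-transition from a macrostate
$(P,S,B)$ to a macrostate $(P',S',B')$ iff
\begin{itemize}
\item $P'=\delta(P,a)$ and $S'=\din(S,a)$,
\item no accepting internal transition over $a$ leaves a state of $S$, and
\item $B'=\din(B,a)\setminus S'$ if this set is nonempty. Otherwise,
  $B'=\chk(P',S')\cap C_j$ for the least $j$ greater than the index of $B$ for
  which this set is nonempty, and $B'=\emptyset$ if there is no such $j$.
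\end{itemize}
For a word $\alpha$, let $P_t$ be the set of states reachable from $I$ over
$\alpha_0\ldots\alpha_{t-1}$. A \emph{certificate} for $\alpha$ is an infinite
path $(P_t,S_t,B_t)_{t\ge t_0}$ of \tight{} over
$\alpha_{t_0}\alpha_{t_0+1}\ldots$ in which $B_t=\emptyset$ for infinitely many
$t$.

\begin{lemma}\label{lem:cert}
If $\alpha$ has a certificate, then $\alpha\notin\lang(\A)$. If
$\alpha\notin\lang(\A)$, then $\alpha$ has a certificate in which $t_0\ge1$,
$B_{t_0}=\emptyset$, and $|S_t|$ is constant.
\end{lemma}

The state-based BA $\compl(\A)$ consists of \tight{} and a part \waiting{} with
the states $2^Q$. Its initial state is $I$. Over a symbol $a$, it can move from
$P\subseteq Q$ to $\delta(P,a)$ or to any macrostate $(\delta(P,a),S,\emptyset)$.
The accepting states are the macrostates with $B=\emptyset$.

\subsection{Size of the Complement}

Let $\theta_C$ be $1$, $\frac32$, or $\frac43$ for an MSCC $C$ of type $\tN$,
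$\tW$, or $\tD$, respectively. The following number depends only on the shape of
$\A$:
\begin{equation}\label{eq:phi}
\Phi=2^{\,n-|Q_\tD|}\cdot3^{|Q_\tD|}\cdot
\Big(1+\sum_{i=1}^r\big(\theta_{C_i}^{|C_i|}-1\big)\Big).
\end{equation}

\begin{theorem}\label{thm:upper}
$\compl(\A)$ is a complement of $\A$ and has at most
$\min\{4^{n-1}+3^n,\,2\Phi\}$ states.
\end{theorem}

\begin{example}
If $\A$ has one state in $Q_\tN$ and two MSCCs of type $\tD$ with $m$ states each,
then $\Phi<4\cdot12^m\in\bigO(3.47^n)$. In general, if all MSCCs of type $\tD$
have at most $\ell$ states, then $\Phi\in\bigO(n\cdot3^n\cdot(4/3)^\ell)$.\qed
\end{example}

\section{Lower Bounds}\label{sec:lower}

In this section, we show that the three components of a macrostate cannot be
avoided. As in Yan's full automata technique~\cite{Yan08}, we first work with a
large alphabet and encode it afterwards.

\subsection{Token Automata}

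Let $X$ be a finite set of \emph{positions}, partitioned into a possibly empty set
$X_0$ and nonempty \emph{blocks} $K_1,\ldots,K_k$, where $k\ge1$. Each block is
labelled by $\tW$ or $\tD$, and $X_\tW$ is the union of the blocks labelled by
$\tW$. We also fix a position $z\in K_1$. A symbol is a triple $(\sigma,F,R)$
where $\sigma$ is a permutation of $X$ that preserves each block and fixes each
element of $X_0$, $X_\tW\subseteq F\subseteq X$, and $R\subseteq X$. The
\emph{token automaton} has the states $\{\iota\}\cup X$, the initial state
$\iota$, and the following transitions over $(\sigma,F,R)$:
\begin{itemize}
\item non-accepting transitions $\iota\to\iota$ and $\iota\to\sigma(x)$ for
  $x\in R$,
\item transitions $x\to\sigma(x)$ for $x\in X\setminus R$, which are accepting iff
  $x\in F\setminus X_0$, and
\item non-accepting transitions $x\to z$ for $x\in F\cap X_0$.
\end{itemize}
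Intuitively, runs are tokens placed on positions. A symbol marks the tokens in
$F$, \emph{refreshes} the positions in $R$ by replacing their tokens with new
ones, and permutes the tokens. A token automaton is an SDBA. Its MSCCs are the
blocks, whose types are their labels, and singletons of type $\tN$.

The most important case is the automaton $\A_m$, in which $X$ is a single block of
type $\tD$ with $m\ge1$ positions. It has $m+1$ states. The general case is needed
only for Theorem~\ref{thm:shape}.

A \emph{configuration} is a pair $(P,S)$ with $P\subseteq X$ and
$P\cap X_0\subseteq S\subseteq P\setminus X_\tW$, where we also require
$z\notin P$ if $X_0\ne\emptyset$. We call $S$ its \emph{safe set}. Let $G_P$ be
the group of all permutations that preserve each set $P\cap K_i$ and fix all other
positions. The \emph{orbit} of a configuration $(P,S_0)$ is
$\orb=\{(P,\sigma(S_0))\mid\sigma\in G_P\}$. The numbers
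$c_i=|(P\setminus S_0)\cap K_i|$ depend only on $\orb$.

In the rest of this subsection and in the next one, we fix a token automaton $\A$
and an arbitrary complement $\M$ of $\A$. For every orbit $\orb$, we choose a
representative $(P,S_0)$ and define a word $\alpha_\orb$. Enumerate $G_P$ as
$\sigma_0=\id,\sigma_1,\ldots,\sigma_{e-1}$ and let $\sigma_e=\id$. We put
\begin{align*}
w&=\prod_{t=0}^{e-1}
   \big(\sigma_{t+1}\sigma_t^{-1},\,X\setminus\sigma_t(S_0),\,\emptyset\big),\\
\alpha_\orb&=(\id,X,P)\cdot
   \Big(\prod_{R\subseteq P\setminus S_0,\ |R|\le1}
   (\id,X\setminus S_0,R)\cdot w^{|\M|}\Big)^{\omega},
\end{align*}
where products denote concatenation, the second one in any fixed order. The word
$w$ moves the tokens through all arrangements in $G_P$ and returns each token to
its original position. The first symbol of $\alpha_\orb$ places tokens on $P$. The
tokens placed on $S_0$ are called \emph{safe} and are never marked or removed. The
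other tokens are marked in every step, but each of them is eventually removed.

\begin{lemma}\label{lem:word}
After every nonempty prefix of $\alpha_\orb$, the set of reachable states of $\A$
is $\{\iota\}\cup P$. Moreover, $\alpha_\orb\notin\lang(\A)$.
\end{lemma}

\subsection{Ranks in an Arbitrary Complement}

Fix an accepting run $\rho$ of $\M$ on $\alpha_\orb$, and let $T$ be the set of
transitions that it takes infinitely often. The \emph{token graph} has the
vertices $(q,x)$, where $q$ is a state of $\M$ and $x\in P$. For every transition
$(q,(\sigma,F,R),q')\in T$ and every $x\in P\setminus R$, it has an edge from
$(q,x)$ to $(q',\sigma(x))$ labelled by this transition. The edge is
\emph{accepting} if $x\in F$. An MSCC of the token graph is \emph{total} if every
transition in $T$ labels one of its internal edges. We number the MSCCs by
distinct natural numbers so that no edge leads to a larger number, and we let
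$\rank(q,x)$ be the number of the MSCC of $(q,x)$.

Once $\rho$ uses only transitions from $T$, every safe token follows an infinite
path in the token graph. It therefore eventually stays in a single MSCC, and this
MSCC is total. Choose a time by which $\rho$ uses only $T$ and all safe tokens
have entered their final MSCCs. In each later occurrence of $w^{|\M|}$, the run
$\rho$ is in the same state at two of the $|\M|+1$ boundaries of the copies of
$w$. We choose two such boundaries in each occurrence and call the part of $\rho$
between them a \emph{loop}. Let $p_j$ be the first state of the $j$-th loop, and
let $Z_\orb$ be the set of all states visited on loops.

The following lemma shows that a state in $Z_\orb$ determines the safe set.

\begin{lemma}\label{lem:safe}
No total MSCC has an accepting internal edge. Whenever $\rho$ visits a state $q$
on a loop, the set of positions of the safe tokens is
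\[
S(q)=\{x\in P\mid(q,x)\text{ lies in a total MSCC}\}.
\]
\end{lemma}

The breakpoint is recovered from the ranks of the other tokens. Define
$v_j(x)=\rank(p_j,x)$ for $x\in P\setminus S_0$. For $1\le\ell<c_i$, we say that
$(i,\ell)$ is a \emph{gap} of $v_j$ if the $\ell$-th largest value of $v_j$ on
$(P\setminus S_0)\cap K_i$ is strictly greater than the $(\ell+1)$-th largest one.
Values are counted with multiplicity. A gap singles out $\ell$ positions, which
play the role of $B$.

\begin{lemma}\label{lem:gap}
Every pair $(i,\ell)$ with $1\le\ell<c_i$ is a gap of some $v_j$.
\end{lemma}

The reason is that at most one token is replaced between two loops. Without a gap
at $\ell$, such a replacement cannot raise the $\ell$-th largest rank. This rank
then stabilizes, and its MSCC is total although it has accepting edges.

Since every loop passes through all arrangements of the tokens, a gap of size
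$\ell$ yields a state for every choice of $\ell$ positions. This gives the
following bounds.

\begin{lemma}\label{lem:count}
We have $|Z_\orb|\ge|\orb|$ and
$|Z_\orb|\ge|\orb|\cdot\sum_{i:\,c_i>0}(2^{c_i}-2)$. If $\M$ is a BA, then also
$|Z_\orb|\ge|\orb|\cdot|\{i\mid c_i>0\}|$.
\end{lemma}

\begin{lemma}\label{lem:disjoint}
Let $\orb\ne\orb'$ be the orbits of $(P,S_0)$ and $(P',S_0')$. If $P\ne P'$ or if
$\M$ is monotone, then $Z_\orb\cap Z_{\orb'}=\emptyset$.
\end{lemma}

\subsection{Tightness of the Construction}

Summing over the orbits gives our lower bounds. To state them, we define
\begin{equation}\label{eq:gamma}
g(p)=\max_{0\le s\le p}\binom ps2^{p-s}
\qquad\text{and}\qquad
\Gamma(m)=\sum_{p=0}^m\binom mp g(p).
\end{equation}

\begin{theorem}\label{thm:lower}
Every monotone complement of $\A_m$ has at least $4^m-2\cdot3^m$ states. Every
complement of $\A_m$ has at least $\Gamma(m)-2\cdot3^m$ states.
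\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower}, with $m=n-1$, give our main result.

\begin{corollary}\label{cor:main}
Let $n\ge2$, and let $b(n)$ be the least number such that every elevator automaton
with $n$ states has a complement BA with at most $b(n)$ states. Then
\[
4^{n-1}-2\cdot3^{n-1}\ \le\ b(n)\ \le\ 4^{n-1}+3^n.
\]
The same bounds hold if the inputs are restricted to SDBAs, and also if the
complements are required to be state-based or allowed to be generalized BAs.
\end{corollary}

The second bound of Theorem~\ref{thm:upper} is tight as well.

\begin{theorem}\label{thm:shape}
For every shape with $Q_\tN\ne\emptyset$ and at least one MSCC of type $\tW$ or
$\tD$, there is an SDBA of this shape all of whose complement BAs have at least
$\Phi/24$ states.
\end{theorem}

Finally, six more states suffice to remove the large alphabet and the accepting
transitions.

\begin{theorem}\label{thm:binary}
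For every $m\ge3$, there is a state-based SDBA $\B_m$ over $\{a,b\}$ with $m+6$
states, one initial state, and one accepting state, for which both bounds of
Theorem~\ref{thm:lower} hold.
\end{theorem}

\section{General Acceptance Conditions}\label{sec:general}

Lemma~\ref{lem:disjoint} needs monotonicity to separate safe sets of different
sizes. This is not an artefact of the proof. By Lemma~\ref{lem:cert}, we may
assume that $|S|$ is constant along a certificate. A Rabin condition can then keep
track of $|S|$, and macrostates with different values of $|S|$ can share a state.

Formally, let $\A$ be an elevator automaton with $n$ states. For $0\le s\le n$,
let $\tight_s$ be the subgraph of \tight{} induced by the macrostates with
$|S|=s$. Let $\nu(P,s)$ be the number of its macrostates with the first component
$P$, and let $\nu(P)=\max\{1,\nu(P,0),\ldots,\nu(P,n)\}$. The Rabin automaton
$\compl_R(\A)$ has
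\begin{itemize}
\item the states $(P,i)$ for $P\subseteq Q$ and $1\le i\le\nu(P)$, of which
  $(I,1)$ is initial,
\item an $a$-transition from every state $(P,i)$ to every state
  $(\delta(P,a),i')$, and
\item one pair for each $s$, defined as follows. Fix an injection $\eta_s$ from
  the macrostates of $\tight_s$ to the states that preserves the first component.
  The first set of the pair contains all transitions that are not
  $\eta_s$-images of transitions of $\tight_s$. The second set contains the images
  of those transitions of $\tight_s$ whose source has $B=\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:gamma}
$\Gamma(m)=(1+o(1))\sqrt{3/(\pi m)}\cdot4^m$.
\end{lemma}

\begin{theorem}\label{thm:general}
Let $b^*(n)$ be the least number such that every elevator automaton with $n$
states has a complement, with any acceptance condition, with at most $b^*(n)$
states. Then
\[
b^*(n)=(1+o(1))\sqrt{\frac{3}{\pi n}}\cdot4^{n-1}.
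\]
The upper bound is attained by $\compl_R(\A)$, which has $n+1$ Rabin pairs, and
the lower bound holds already for SDBAs. Over a two-letter alphabet, the worst
case is $\Theta(4^n/\sqrt n)$.
\end{theorem}

\section{Related Work}

For unrestricted BAs, the $n!$ lower bound of Michel~\cite{Michel88} was
strengthened by Yan~\cite{Yan08}. Schewe~\cite{Schewe09} matched Yan's bound up to
a polynomial factor by refining the rank-based constructions
of~\cite{KV01,FKV06}.

\emph{Semi-deterministic BAs}~\cite{CY88} can be complemented with $4^n$ states by
the NCSB construction of Blahoudek, Heizmann, Schewe, Strej\v{c}ek, and
Tsai~\cite{NCSB16}; see~\cite{Chen18} for an optimized variant. The same bound is
known for finitely ambiguous BAs~\cite{LVZ20}. These works rely on the fact that
only finitely many infinite runs have to be distinguished, and so does our
Lemma~\ref{lem:cert}.

\emph{Elevator automata} come from~\cite{HLS22}, where the bound $\bigO(16^n)$ is
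obtained by doubling the states and bounding the ranks by three. Li, Turrini,
Feng, Vardi, and Zhang~\cite{LTFVZ22} determinize BAs component by component, and
the modular complementation in~\cite{HLLST23} builds on this idea. It is the
closest work to Section~\ref{sec:upper}. Besides the bound $\bigO(4^n)$, it
contains round-robin scheduling and a cheaper procedure for initial deterministic
components, which was extended in~\cite{Kofola26}. Our additions to these ideas
are the condition \textbf{M3}, the counting, and the sharing of states in
Section~\ref{sec:general}. Elevator automata with Emerson-Lei acceptance on the
input side are studied in~\cite{ELEA26}.

\emph{Lower bounds} via alphabets of relations go back to Sakoda and
Sipser~\cite{SS78} and were brought to $\omega$-automata by Yan~\cite{Yan08}.
Boker, Kupferman, and Rosenberg~\cite{BKR10} proved that the breakpoint
construction of Miyano and Hayashi~\cite{MH84} is optimal: translating universal
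BAs to nondeterministic ones takes $\Omega(3^n)$ states. This is the closest work
to Section~\ref{sec:lower}. In our setting, runs cannot branch inside an accepting
component, and the safe set has to be shown necessary together with the
breakpoint. Our ranks resemble those of Kupferman and Vardi~\cite{KV01}, but they
are defined on the product with an unknown complement rather than on a run DAG.

\appendix

\section{Proofs of Section~\ref{sec:upper}}

\begin{proof}[of Lemma~\ref{lem:cert}]
First, suppose that $\alpha$ has both a certificate and an accepting run $\rho$ of
$\A$. From some time $t_1\ge t_0$ on, $\rho$ stays in an MSCC $C_j$, which is not
of type $\tN$. If $\rho_t\in S_t$ for some $t\ge t_1$, then $\rho$ remains in the
safe sets and takes no further accepting transition. Hence,
$\rho_t\in\chk(P_t,S_t)\cap C_j$ for all $t\ge t_1$.

Take $t\ge t_1$ with $B_t=\emptyset$. From this time on, as long as the index of
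the breakpoint is less than $j$, the next breakpoint is nonempty and has an index
at most $j$, because $\chk(P_u,S_u)\cap C_j\neq\emptyset$ for all $u\ge t$. Since
the breakpoint becomes empty again, it must be set to $\chk(P_u,S_u)\cap C_j$ at
some time $u>t$. Then $\rho_u\in B_u$ and, by induction, $\rho_{u'}\in B_{u'}$ for
all $u'\ge u$. This contradicts the definition of a certificate.

Now let $\alpha\notin\lang(\A)$. A \emph{thread} is an infinite path of internal
transitions that starts in a state of $P_t\cap Q_\tD$ at some time $t$ and reads
$\alpha_t\alpha_{t+1}\ldots$ It is a suffix of a run, so it takes finitely many
accepting transitions. Two threads that are in the same state at the same time
coincide from then on. Hence, meeting is an equivalence relation on threads, and
it has at most $n$ classes. Choose a representative of each class, and a time
$t_1\ge1$ by which all representatives have started and have taken all their
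accepting transitions. For $t\ge t_1$, let $S_t$ be the set of their states at
time $t$. Then $|S_t|$ is constant, \textbf{M1} holds,
$S_{t+1}=\din(S_t,\alpha_t)$, and no accepting internal transition over $\alpha_t$
leaves $S_t$.

\smallskip\noindent\underline{Claim:}
\emph{Let $t\ge t_1$, $Y_t\subseteq\chk(P_t,S_t)$, and
$Y_{u+1}=\din(Y_u,\alpha_u)\setminus S_{u+1}$ for $u\ge t$. Then $Y_u=\emptyset$
for all large $u$.}

Otherwise, K\"onig's lemma gives an infinite path of internal transitions through
the sets $Y_u$. In an MSCC of type $\tW$, this path is a suffix of an accepting
run. In an MSCC of type $\tD$, it is a thread that meets no representative. Both
are impossible, which proves the claim.

\smallskip
Next, we show that \textbf{M3} holds for $(P_t,S_t)$ for all large $t$. This is
clear if some $P_t$ is empty. Otherwise, the index of the first MSCC that meets
$P_t$ does not decrease, so it has a constant value $h$ from some time $t\ge t_1$
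on. For $u\ge t$, we then have $P_{u+1}\cap C_h=\din(P_u\cap C_h,\alpha_u)$. Apply
the claim to $Y_t=\chk(P_t,S_t)\cap C_h$. Since successors of safe states are
safe, induction gives $\chk(P_u,S_u)\cap C_h\subseteq Y_u$, so this set is
eventually empty.

Choose $t_0\ge t_1$ so that \textbf{M3} holds from $t_0$ on, put
$B_{t_0}=\emptyset$, and define the sets $B_t$ by the transition rule. This gives
an infinite path of \tight. By the claim, a nonempty breakpoint cannot keep its
index forever. Every change increases the index or empties the breakpoint, so
$B_t=\emptyset$ infinitely often.\qed
\end{proof}

For the counting, let $n_j=|C_j|$ and $u_j=n_1+\dots+n_{j-1}$ for
$1\le j\le r+1$. We need the following lemma twice.

\begin{lemma}\label{lem:prefix}
Let $Y=C_1\cup\dots\cup C_{j-1}$. The macrostates with $P\cap Y\ne\emptyset$ give
at most $(3^{u_j}-1)/2\le4^{u_j-1}$ different pairs $(P\cap Y,S\cap Y)$. Every
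macrostate with $\emptyset\ne B\subseteq C_j$ satisfies $P\cap Y\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $C_h$, with $h<j$, be the first MSCC that meets $P$. By \textbf{M1} and
\textbf{M3}, the set $P\cap C_h$ determines $S\cap C_h$. There are
$2^{n_h}-1\le(3^{n_h}-1)/2$ choices for $P\cap C_h$, and at most three
possibilities for each later state of $Y$. The number of pairs is thus at most
\[
\sum_{h<j}\frac{3^{n_h}-1}{2}\cdot3^{u_j-u_{h+1}}
=\frac12\sum_{h<j}\big(3^{u_j-u_h}-3^{u_j-u_{h+1}}\big)
=\frac{3^{u_j}-1}{2}.
\]
The inequality $(3^u-1)/2\le4^{u-1}$ is checked directly for $u\le2$ and follows
from $(4/3)^u\ge2$ for $u\ge3$. The last statement follows from \textbf{M2} and
\textbf{M3}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Correctness follows from Lemma~\ref{lem:cert}.

There are $2^{n-|Q_\tD|}3^{|Q_\tD|}$ pairs $(P,S)$ that satisfy \textbf{M1}.
Allowing a nonempty $B\subseteq C_j$ replaces the factor $3^{n_j}$ by
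$4^{n_j}-3^{n_j}$ if $C_j$ is of type $\tD$, and the factor $2^{n_j}$ by
$3^{n_j}-2^{n_j}$ if it is of type $\tW$. Therefore, $\Phi$ is exactly the number
of triples that satisfy \textbf{M1} and \textbf{M2}. Adding \waiting{} gives at
most $\Phi+2^n\le2\Phi$ states.

For the other bound, Lemma~\ref{lem:prefix} shows that no macrostate has
$\emptyset\neq B\subseteq C_1$ and that, for $j\ge2$, the number of macrostates
with $\emptyset\ne B\subseteq C_j$ is at most
\[
4^{u_j-1}\cdot(4^{n_j}-3^{n_j})\cdot3^{n-u_{j+1}}
=\tfrac14\big(4^{u_{j+1}}3^{n-u_{j+1}}-4^{u_j}3^{n-u_j}\big).
\]
The sum over $2\le j\le r$ telescopes to
$\frac14(4^n-4^{u_2}3^{n-u_2})\le4^{n-1}-3^{n-1}$. By the same lemma with $j=r+1$,
at most $1+(3^n-1)/2$ macrostates have $B=\emptyset$. The total number of states
is at most
\[
4^{n-1}-3^{n-1}+\frac{3^n+1}{2}+2^n\ \le\ 4^{n-1}+3^n,
\]
since $2^n+\frac12\le\frac56\cdot3^n$ for all $n\ge1$.\qed
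\end{proof}

\section{Proofs of Section~\ref{sec:lower}}

\begin{proof}[of Lemma~\ref{lem:word}]
After the first symbol, the reachable states are $\{\iota\}\cup P$. Every later
symbol has the form $(\sigma,X\setminus S,R)$, where $\sigma\in G_P$, $S$ is the
current set of positions of the safe tokens, and $R\subseteq P\setminus S$. Since
$P\cap X_0\subseteq S$, no transition of the third kind can be taken, and the set
of reachable states stays the same. A run that stays in $\iota$ or follows a safe
token takes no accepting transition. Any other run would have to follow a token
that is in $P\setminus S_0$ at the boundaries of the copies of $w$. Such a token
has the same position at all these boundaries, and this position is refreshed in
every period. So there is no such infinite run.\qed
\end{proof}

By Lemma~\ref{lem:word}, for every $x\in P$ and every state $q$ that $\rho$ visits
after the first step, there is a finite word over which $\M$ reaches $q$ and $\A$
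reaches $x$. We use this fact several times below. Note also that the symbols on
transitions of $T$ satisfy $F\cap P\cap X_0=\emptyset$. Hence, accepting edges of
the token graph correspond to accepting transitions of $\A$.

\begin{proof}[of Lemma~\ref{lem:safe}]
Suppose that a total MSCC has an accepting internal edge. Take a closed walk that
uses all internal edges of this MSCC, starting in a vertex $(q,x)$. Read a word
that leads $\M$ to $q$ and $\A$ to $x$, and then repeat the symbols of the walk
forever. The resulting run of $\M$ takes exactly the transitions of $T$ infinitely
often, and the run of $\A$ takes an accepting transition infinitely often. Both
automata accept the word, a contradiction.

On a loop, the safe tokens are in total MSCCs by the choice of the loops. A loop
consists of whole copies of $w$ and returns to its first state, so along it every
token follows a closed walk in the token graph. For a token that is not safe, all
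edges of this walk are accepting, so its MSCC is not total.\qed
\end{proof}

We call the part of $\rho$ from the beginning of the $j$-th loop to the beginning
of the $(j+1)$-th loop the \emph{$j$-th segment}. It reads whole copies of $w$ and
one symbol $(\id,X\setminus S_0,R)$ with $|R|\le1$.

\begin{proof}[of Lemma~\ref{lem:gap}]
Let $C=(P\setminus S_0)\cap K_i$, and suppose that $(i,\ell)$ is a gap of no
$v_j$. Let $y_j$ be the common value of the $\ell$-th and the $(\ell+1)$-th
largest values of $v_j$ on $C$. For every $x\in C$ that is not refreshed in the
$j$-th segment, the token at $x$ follows a path of accepting edges from $(p_j,x)$
to $(p_{j+1},x)$. Hence, $v_j(x)\ge v_{j+1}(x)$ for such $x$.

At least $\ell+1$ positions $x\in C$ satisfy $v_{j+1}(x)\ge y_{j+1}$. At most one
of them is refreshed in the $j$-th segment. So there are at least $\ell$
unrefreshed positions $x\in C$ with
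\begin{equation}\label{eq:interlace}
v_j(x)\ \ge\ v_{j+1}(x)\ \ge\ y_{j+1}.
\end{equation}
It follows that $y_j\ge y_{j+1}$. Thus, there are $y$ and $j_0$ such that $y_j=y$
for all $j\ge j_0$.

Let $j\ge j_0$. At most $\ell-1$ positions of $C$ satisfy $v_j(x)>y$. Therefore,
one of the $\ell$ positions in~\eqref{eq:interlace} satisfies
$v_j(x)=v_{j+1}(x)=y$. Its token stays in the MSCC with the number $y$ during the
whole $j$-th segment. The segments with $j\ge j_0$ together use all transitions of
$T$, so this MSCC is total. It also has accepting internal edges, which
contradicts Lemma~\ref{lem:safe}.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:count}]
Define the \emph{signature} of $q\in Z_\orb$ as the pair consisting of $S(q)$ and
the function $\rank(q,\cdot)$ restricted to $P\setminus S(q)$. It depends only on
$q$, so it suffices to count signatures. On the $j$-th loop, every token follows a
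closed walk and thus keeps its rank. When a prefix of $w$ on this loop has applied
the permutation $\sigma$, the signature of the current state is
$(\sigma(S_0),v_j\circ\sigma^{-1})$ by Lemma~\ref{lem:safe}. Hence, the states of
this loop have all signatures from the set
\[
\Omega_j=\{(\sigma(S_0),v_j\circ\sigma^{-1})\mid\sigma\in G_P\}.
\]
In particular, every loop visits at least $|\orb|$ different states, which is the
first bound.

Let $\Delta_j$ be the set of gaps of $v_j$. We show that
\begin{equation}\label{eq:orbit}
|\Omega_j|\ \ge\ |\orb|\cdot\sum_{(i,\ell)\in\Delta_j}\binom{c_i}{\ell}.
\end{equation}
This is trivial for $\Delta_j=\emptyset$. Otherwise, fix one of the $|\orb|$ safe
sets $S$. A rearrangement of the values of $v_j$ within the blocks corresponds to
a choice, for each $(i,\ell)\in\Delta_j$, of the set of $\ell$ positions of
$(P\setminus S)\cap K_i$ with the largest values. The only constraint is that the
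sets in one block are nested. Choose first the set for a gap with the largest
binomial coefficient, say $\beta$. Each further set has to lie strictly between
two sets that are already fixed, where we regard $\emptyset$ and
$(P\setminus S)\cap K_i$ as fixed. This leaves at least two choices for it. The
number of rearrangements is thus at least
$2^{|\Delta_j|-1}\beta\ge|\Delta_j|\cdot\beta$, and~\eqref{eq:orbit} follows.

The sets $\Omega_j$ are orbits of an action of $G_P$, so any two of them are equal
or disjoint, and equal ones have the same gaps. By Lemma~\ref{lem:gap}, every pair
$(i,\ell)$ with $1\le\ell<c_i$ belongs to some $\Delta_j$.
Summing~\eqref{eq:orbit} over the distinct sets $\Omega_j$ gives the second bound,
because $\sum_{\ell=1}^{c-1}\binom c\ell=2^c-2$ for $c\ge1$.

For the third bound, let $\M$ be a BA and $\kappa=|\{i\mid c_i>0\}|$. Call two
states of $\M$ \emph{equivalent} if each can reach the other using transitions of
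$T$ whose symbols have $R=\emptyset$. All states of a loop are equivalent, so the
class $[p_j]$ contains at least $|\orb|$ states of $Z_\orb$. It suffices to show
that there are at least $\kappa$ different classes $[p_j]$.

Consider the multigraph on these classes with an edge from $[p_j]$ to $[p_{j+1}]$
for every $j$. Choose $j$ such that the $j$-th segment contains an accepting
transition of $\M$ and $[p_j]=[p_{j'}]$ for some $j'>j$. The $j$-th edge then lies
on a simple cycle. If there are fewer than $\kappa$ classes, this cycle has fewer
than $\kappa$ edges. Join the corresponding segments by paths that refresh
nothing. We obtain a closed walk of $\M$ from $p_j$ that uses only transitions of
$T$, contains an accepting transition, and has fewer than $\kappa$ refreshes of
single positions. So some block $K_i$ with $c_i>0$ is not refreshed on it.

Follow $\rho$ to $p_j$ and then repeat this walk forever. The automaton $\M$
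accepts the resulting word. All tokens in $P\cap K_i$ survive forever, and $c_i>0$
of them take an accepting transition in each step of the walk. Hence, one of them
does so infinitely often and $\A$ accepts the word too, a contradiction.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:disjoint}]
Suppose that $q\in Z_\orb\cap Z_{\orb'}$. Let $\rho$ and $\rho'$ be the runs
chosen for $\orb$ and $\orb'$, and let $T$ be the set of transitions that $\rho$
takes infinitely often.

First, let $P\ne P'$ and, by symmetry, let $x\in P\setminus P'$. Follow $\rho$ up
to a visit of $q$ on a loop, and continue with the suffix of $\rho'$ after a visit
of $q$ on a loop. This is an accepting run of $\M$. After the first part, $\A$ can
be in $x$. Every symbol of the second part fixes and marks all positions outside
$P'$ and refreshes none of them. If $x\notin X_0$, then $\A$ accepts by staying in
$x$. If $x\in X_0$, then $z\notin P'$, and $\A$ accepts by moving to $z$ and
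staying there. In both cases, we have a contradiction.

Now let $P=P'$ and let $\M$ be monotone. Let $S$ and $S'$ be the safe sets at the
visits of $q$ on the loops of $\rho$ and $\rho'$. They differ because
$\orb\ne\orb'$, so by symmetry we can take $x\in S\setminus S'$. By
Lemma~\ref{lem:safe}, the vertex $(q,x)$ lies in a total MSCC of the token graph
of $\rho$. This gives a closed walk of $\M$ from $q$ that uses all transitions of
$T$ and over whose symbols $\A$ can go from $x$ to $x$. A loop of $\rho'$ through
$q$, shifted cyclically to start at that visit of $q$, is a second closed walk of
$\M$ from $q$. Over its symbols, $\A$ goes from $x$ to $x$ using accepting
transitions, since $x\in P\setminus S'$.

Read a word that leads $\M$ to $q$ and $\A$ to $x$, and then alternate the two
walks forever. The automaton $\A$ accepts this word. The run of $\M$ takes a
superset of $T$ infinitely often, so it is accepting by monotonicity, a
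contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
The configurations of $\A_m$ are all pairs with $S\subseteq P\subseteq X$. An
orbit is determined by $P$ and $s=|S|$. For $p=|P|$, it has $\binom ps$ elements,
and Lemma~\ref{lem:count} gives $|Z_\orb|\ge\binom ps(2^{p-s}-2)$. (For $s=p$, the
right-hand side is negative.) If $\M$ is monotone, then all sets $Z_\orb$ are
disjoint by Lemma~\ref{lem:disjoint}, so
\[
|\M|\ \ge\ \sum_{p=0}^m\binom mp\sum_{s=0}^p\binom ps(2^{p-s}-2)
\ =\ 4^m-2\cdot3^m.
\]
For an arbitrary $\M$, we take one orbit for each $P$, with a value $s$ that
attains $g(p)$. The corresponding sets $Z_\orb$ are disjoint by
Lemma~\ref{lem:disjoint}, so
\[
|\M|\ \ge\ \sum_{p=0}^m\binom mp\big(g(p)-2\cdot2^p\big)
\ =\ \Gamma(m)-2\cdot3^m.
\]
This proves both bounds.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:shape}]
Take the token automaton with $|X_0|=|Q_\tN|-1$ and one block of the required type
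and size for every other MSCC. It has the given shape. Let $\M$ be a complement
BA. Adding the three bounds of Lemma~\ref{lem:count} gives
\[
3\,|Z_\orb|\ \ge\ |\orb|\cdot\Big(1+\sum_{i=1}^k(2^{c_i}-1)\Big).
\]
The right-hand side is the number of triples $(P,S,B)$ such that $(P,S)\in\orb$
and $B\subseteq(P\setminus S)\cap K_i$ for some $i$. By Lemma~\ref{lem:disjoint},
$3|\M|$ is at least the number of such triples over all orbits. Counting as in the
proof of Theorem~\ref{thm:upper}, this number is the value of~\eqref{eq:phi} for
the shape obtained by deleting $\iota$ and, if $X_0\ne\emptyset$, also $z$.

Deleting $\iota$ divides $\Phi$ by $2$. Deleting $z$ divides the product of the
first two factors of~\eqref{eq:phi} by $2$ (type $\tW$) or $3$ (type $\tD$), and
the last factor by at most $\frac32$ or $\frac43$, respectively. So it divides
$\Phi$ by at most $4$. Hence, $3|\M|\ge\Phi/8$.\qed
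\end{proof}

\begin{proof}[of Theorem~\ref{thm:binary}]
Let $X=\{0,\ldots,m-1\}$. The automaton $\B_m$ has the states
$X\cup\{\iota,\iota_1,\iota_2,\iota_3,u,f\}$, the initial state $\iota$, the
accepting state $f$, and the following transitions:
\begin{align*}
a\colon\quad& x\to(x+1)\bmod m\ \ (x\in X),\quad u\to1,\quad f\to1,\quad
  \iota\to\iota,\quad\iota_3\to1;\\
b\colon\quad& 0\to u,\quad u\to f,\quad1\to2,\quad2\to1,\quad
  x\to x\ \ (x\in X,\ x\ge3),\\
&\iota\to\iota,\quad\iota\to\iota_1,\quad\iota_1\to\iota_2,\quad
  \iota_2\to\iota_3.
\end{align*}
The set $X\cup\{u,f\}$ is closed under transitions and deterministic, so $\B_m$ is
an SDBA.

We say that a nonempty word over $\{a,b\}$ \emph{simulates} a symbol
$(\sigma,F,R)$ of $\A_m$ if (i)~from every state of $\{\iota\}\cup X$, it leads in
$\B_m$ to exactly the same states as the symbol does in $\A_m$, and (ii)~the path
over it from $x\in X\setminus R$ visits $f$ iff $x\in F$. Let $\mu$ be the
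rotation $x\mapsto(x+1)\bmod m$, and let $\tau$ be the transposition of $1$ and
$2$. By inspection, the words $a$, $ba$, $bba$, and $bbba$ simulate, respectively,
\[
(\mu,\emptyset,\emptyset),\qquad(\mu\tau,\emptyset,\emptyset),\qquad
(\mu,\{0\},\emptyset),\qquad(\mu\tau,\emptyset,\{0\}).
\]
The permutations $\mu$ and $\mu\tau$ generate the symmetric group on $X$. Since
this group is finite, concatenations of the first two words simulate all symbols
$(\sigma,\emptyset,\emptyset)$. Surrounding the last two words with suitable
permutations simulates $(\id,\{x\},\emptyset)$ and $(\id,\emptyset,\{x\})$ for
every $x\in X$. Finally, an arbitrary symbol $\gamma=(\sigma,F,R)$ is simulated by
the word $h(\gamma)$ that marks the positions of $F$ one by one, refreshes the
positions of $R$ one by one, and applies $\sigma$. A run leaves $\iota$ at most
once, so (i) and (ii) imply that $\alpha\in\lang(\A_m)$ iff
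$h(\alpha)\in\lang(\B_m)$.

Let $\M$ be a complement of $\B_m$. Define $\M'$ with the same states and initial
states, and with a transition $(q,\gamma,q')$ whenever $\M$ has a path from $q$ to
$q'$ over $h(\gamma)$. Declare a set $T'$ of transitions of $\M'$ accepting iff
one can choose, for each transition in $T'$, a nonempty set of such paths so that
the transitions on all chosen paths form an accepting set of $\M$.

An accepting run of $\M$ on $h(\alpha)$ induces an accepting run of $\M'$ on
$\alpha$: choose the paths that it uses infinitely often. Conversely, an accepting
run of $\M'$ on $\alpha$ expands to an accepting run of $\M$ on $h(\alpha)$: for
each transition taken infinitely often, use its chosen paths in turn. Thus, $\M'$
is a complement of $\A_m$ with $|\M'|=|\M|$. If $\M$ is monotone, then so is
$\M'$. The statement now follows from Theorem~\ref{thm:lower}.\qed
\end{proof}

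\section{Proofs of Section~\ref{sec:general}}

\begin{proof}[of Lemma~\ref{lem:gamma}]
The number $g(p)/3^p$ is the largest point probability of the binomial
distribution with parameters $p$ and $\frac13$, whose variance is $2p/9$. By
Stirling's formula, it equals $(1+o(1))\cdot3/(2\sqrt{\pi p})$. Furthermore,
$\Gamma(m)/4^m$ is the expected value of $g(Y)/3^Y$, where $Y$ is binomial with
parameters $m$ and $\frac34$. By Chebyshev's inequality, the probability of
$|Y-\frac34m|>m^{0.9}$ is $\bigO(m^{-0.8})=o(m^{-1/2})$. Since $g(p)/3^p\le1$, we
obtain
\[
\frac{\Gamma(m)}{4^m}=(1+o(1))\cdot\frac{3}{2\sqrt{3\pi m/4}}
=(1+o(1))\sqrt{\frac{3}{\pi m}},
\]
as claimed.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
The lower bounds follow from Theorems~\ref{thm:lower} and~\ref{thm:binary} and
Lemma~\ref{lem:gamma}. It remains to analyse $\compl_R(\A)$.

The first component of a run on $\alpha$ at time $t$ is $P_t$. Suppose that the
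run satisfies the pair for $s$. Since $\eta_s$ is injective, a suffix of the run
is the image of a path of $\tight_s$, and this path is a certificate. So
$\alpha\notin\lang(\A)$ by Lemma~\ref{lem:cert}. Conversely, if
$\alpha\notin\lang(\A)$, the same lemma gives a certificate in some $\tight_s$
with $t_0\ge1$. The states $(P_t,1)$ for $t<t_0$, followed by the $\eta_s$-image
of the certificate, form an accepting run.

For the size, let $n>4$ and call an MSCC \emph{large} if it has more than
$n-\sqrt n$ states. There is at most one large MSCC. Call a macrostate
\emph{large} if its breakpoint is a nonempty subset of a large MSCC. At most $3^n$
macrostates have $B=\emptyset$, and at most $4^{n_j}3^{n-n_j}$ have
$\emptyset\neq B\subseteq C_j$. So the number of macrostates that are not large is
at most $3^n+n\cdot4^n(3/4)^{\sqrt n}$. Let $\nu'(P,s)$ be the number of large
macrostates with the first component $P$ and $|S|=s$. Then
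\begin{equation}\label{eq:rabin}
|\compl_R(\A)|=\sum_P\nu(P)\ \le\
2^n+3^n+n\cdot4^n(3/4)^{\sqrt n}+\sum_P\max_s\nu'(P,s).
\end{equation}
The first three terms are $o(4^n/\sqrt n)$, and the last one is zero if there is
no large MSCC.

Suppose that $C_j$ is large. Fix $P$ and $S\setminus C_j$. Then $s$ determines
$|S\cap C_j|$, so for each $s$ there are at most $g(|P\cap C_j|)$ choices of
$(S\cap C_j,B)$. We now sum this bound over $P$ and $S\setminus C_j$. By
Lemma~\ref{lem:prefix}, there are at most $4^{u_j-1}$ choices for the parts of $P$
and $S$ in the MSCCs before $C_j$. There are at most $3^{n-u_{j+1}}$ choices for
their parts in the MSCCs after $C_j$, and the sum over $P\cap C_j$ gives
$\Gamma(n_j)$. The last term of~\eqref{eq:rabin} is thus at most
\[
4^{u_j-1}\cdot3^{n-u_{j+1}}\cdot\Gamma(n_j)\ \le\
4^{n-1}\cdot\frac{\Gamma(n_j)}{4^{n_j}}.
\]
Since $n-\sqrt n<n_j\le n$, Lemma~\ref{lem:gamma} shows that this is at most
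$(1+o(1))\sqrt{3/(\pi n)}\cdot4^{n-1}$, uniformly in $\A$.\qed
\end{proof}

\end{document}
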